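\documentclass[aip,cha,preprint,amsmath,amssymb]{revtex4-1}
\newtheorem{result}{Result}
\newcommand{\Hs}{\mathcal H}
\newcommand{\Jf}{\mathcal J}
\newcommand{\Yf}{\mathcal Y}

\begin{document}
\title{Solution of the Chapman-Kolmogorov equation for Fermi acceleration in the exact Fermi-Ulam model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the phase-randomized Fermi-Ulam model (FUM), the probability density function (PDF) of the particle speed after $n$ collisions obeys a Chapman-Kolmogorov equation (CKE). When the displacement of the wall is retained, the transition probability is not a difference kernel, and the CKE has been integrated numerically or replaced by a Fokker-Planck equation. Here it is solved analytically. For the transient we obtain a closed formula: the PDF is a mixture, with the weights of the discrete arcsine law, of weighted convolutions of static-wall propagators. The formula is exact as long as no path from the initial to the final speed can pass through the low-velocity regime. For later times we prove a spectral representation whose error is exponentially small in $n$. It holds down to zero speed and includes all successive collisions with the moving wall. Its eigenfunctions are explicit generalizations of the Bessel functions, up to one phase shift and a term that decays exponentially with the speed. As a consequence, local averages and the mean energy gain are expanded to all orders in $1/n$ and $\ln n$. The coefficient of the leading logarithm is found at every order, and it involves only the second and fourth moments of the wall velocity.
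\end{abstract}
\maketitle

\begin{quotation}
A particle that bounces off an oscillating wall with a random phase gains energy on average. Its speed performs a random walk with a bias, because head-on collisions are more frequent than overtaking ones. The bias depends on the speed, so the usual Fourier solution of a random walk does not apply. We show that this particular bias nevertheless leaves the walk solvable, and we use the solution to follow the acceleration from the first collision to arbitrarily long times.
\end{quotation}

\section{Introduction}
The Fermi-Ulam model (FUM) \cite{Ulam} is the simplest mechanical realization of Fermi's mechanism for the acceleration of cosmic rays \cite{Fermi}. Its phase-randomized version is usually described by a Fokker-Planck equation (FPE) for the probability density function (PDF) of the speed \cite{LL}, often within the static wall approximation (SWA). Karlis \textit{et al.} \cite{Karlis06} showed that the SWA misses half of the energy gain. In a diffusion approximation, they found that the displacement of the wall changes the asymptotic PDF from a Gaussian to a Rayleigh law.

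Karlis, Diakonos and Constantoudis \cite{KDC} proposed to describe all times by the Chapman-Kolmogorov equation (CKE), built on the one-step transition probability function (TPF). Within the SWA they solved it in Fourier space. For the exact model they derived the TPF of fast particles and integrated the CKE numerically. The flux weighting behind this TPF goes back to Hammersley \cite{Hammersley} and Brahic \cite{Brahic}. Demers and Jarzynski \cite{DJ} used it for general waveforms and dimensions, and derived an FPE to leading order in the ratio of wall speed to particle speed.

In probability theory the process belongs to Lamperti's class of chains with drift of order $1/v$. Weak limit theorems are known for this class \cite{Lamperti,DKW}. Local limit theorems \cite{Alexander} and explicit spectral representations \cite{KM,DDH} are known for nearest-neighbour walks. The jumps of the FUM, however, have a continuous distribution, and at low speeds they result from sequences of collisions governed by implicit equations.

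The aim of this work is to solve the CKE of the exact model. Result~\ref{R1} gives the transient in closed form. Result~\ref{R2} gives the PDF at all speeds with an error that is exponentially small in the number of collisions. Result~\ref{R3} extracts the long-time expansion to all orders. To our knowledge these results are new. Two ingredients are borrowed. The eigenfunctions are modelled on the Mehler-Dirichlet integral for the Legendre functions \cite{WW}. The treatment of slow particles follows low-energy scattering theory in two dimensions, where the same logarithmic form of the phase shift appears \cite{Chadan,CD}.

\section{Statistical description of the exact FUM}
\subsection{The model}
A particle bounces elastically between a fixed wall on the right and a wall on the left whose position $X(t)$ has period $T$. The walls never touch. Each time the particle hits the fixed wall, the phase of $X$ is redrawn uniformly and independently. The index $n$ counts these returns, so a sequence of successive collisions with the moving wall is one step. We put $\epsilon=\max|\dot X|$ and assume the following.
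\begin{itemize}
\item[(A1)] $X$ is even and continuously differentiable. For uniformly distributed $t$, the variable $2\dot X(t)$ has a density $w$.
\item[(A2)] $X$ is concave on an interval $[t_0-\tau,t_0]$, where $\tau>0$ and $X(t_0)=\max X$.
\end{itemize}
Every non-constant, even, real-analytic waveform qualifies. The density $w$ is even and vanishes outside $[-2\epsilon,2\epsilon]$. We denote its second and fourth moments by $\sigma^2$ and $m_4$, and set $M(\theta)=\int e^{\theta x}w(x)dx$. For the harmonic wall $X=\epsilon\cos t$ of Ref.~\cite{KDC},
\begin{equation}
w(x)=\frac1{\pi\sqrt{4\epsilon^2-x^2}},\quad M(\theta)=I_0(2\epsilon\theta),\quad \sigma^2=2\epsilon^2,\quad m_4=6\epsilon^4 .
\end{equation}
If $W(v,z)$ is the TPF from speed $z$ to speed $v$, the CKE reads
\begin{equation}
\rho(v,n)=\int_0^\infty W(v,z)\rho(z,n-1)\,dz .
\end{equation}
Its solution for the initial speed $z$ is written $\rho(v,n|z)$. Densities are understood as measures where necessary.

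\subsection{The transition probability function}
We need only four properties of the flux $K(v,z)=zW(v,z)$.
\begin{itemize}
\item[(i)] $W(\cdot,z)$ is normalized for almost every $z$, and $K(v,z)=K(z,v)$.
\item[(ii)] Outside the square $[0,3\epsilon]^2$, which we call the low-velocity regime, $K$ equals
\begin{equation}\label{K0}
K_0(v,z)=\frac{v+z}{2}\,w(v-z).
\end{equation}
\item[(iii)] Write $K=K_1+K_2$, where $K_1$ comes from steps with a single collision. Both parts are symmetric, $K_1\le K_0$, and $K_2$ vanishes outside the square. Moreover, $\int K_2\,dv\le(1-\tau/T)z$.
\item[(iv)] For every $z_0>0$ there is $d>0$ such that a particle with $z\ge z_0$ gains at least $d$ with positive probability.
\end{itemize}
For the harmonic wall, $K_0/z$ is the TPF found in Ref.~\cite{KDC}.

To derive these properties, we draw the orbits in the $(t,x)$ plane. An incoming particle follows a line $x=c-zt$, and a uniform phase means that $c$ is uniform modulo $zT$. Hence $K$ is the joint distribution of the initial and final speeds under the measure $dz\,dc/T$. At a collision $c=X(t)+zt$ and $v=z+2\dot X(t)$. If $x=c'+vt$ is the outgoing line, then
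\begin{equation}\label{Liouville}
dz\,dc=(z+\dot X)\,dz\,dt=(v-\dot X)\,dv\,dt=dv\,dc' .
\end{equation}
Thus every collision preserves the measure of lines, whatever the signs of $z$ and $v$. Lines tangent to the wall have measure zero, by Sard's lemma.

Between two successive collisions with the moving wall, the particle velocity is an average of $\dot X$ and lies in $[-\epsilon,\epsilon]$. Such flights have finite total measure per period. The orbits that never return to the fixed wall generate infinitely many disjoint sets of such flights, all of equal measure, so they form a null set. Since $X$ is even, the map $t\to-t$ takes orbits to orbits, exchanges $z$ and $v$, and keeps the number of collisions. This proves (i) and the symmetry of $K_1$ and $K_2$.

For a single collision $z+\dot X=(v+z)/2$, so Eq.~(\ref{Liouville}) gives $K_1\le K_0$. Equality holds when $v,z>\epsilon$, because a line steeper than the wall meets it only once. If $z>3\epsilon$, the first collision produces a speed above $\epsilon$ and is the only one. Reading the orbit backwards gives the same conclusion if $v>3\epsilon$. This proves (ii).

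Finally, consider the incoming lines that reach the level $\max X$ at a time in $(t_0-\tau,t_0)$. They have probability $\tau/T$, and their first collision occurs at a time $t$ in the same interval. There $\dot X$ is positive and non-increasing, so $v>\dot X(t)>0$. By concavity the outgoing line stays above the wall until $t_0$, when it is already above $\max X$. The collision is therefore single, which completes (iii). If the level $\max X$ is reached before $t_0-\tau/2$, then $s=t_0-t$ satisfies
\[
z(\tau/2-s)\le\max X-X(t)\le\epsilon s .
\]
Thus $s\ge s_0=z_0\tau/[2(z_0+\epsilon)]$, and (iv) holds with $d=2\dot X(t_0-s_0)$.

\subsection{The transition operator}
We use the notation
\[
Pf(z)=\int W(v,z)f(v)\,dv,\qquad \langle f,g\rangle=\int_0^\infty fg\,z\,dz,\qquad \|f\|_\gamma^2=\int_0^\infty|f|^2e^{2\gamma z}z\,dz ,
\]
and denote by $\Hs_\gamma$ the space with norm $\|\cdot\|_\gamma$. By (i), $P$ is a self-adjoint contraction on $\Hs_0$, and
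\begin{equation}\label{evol}
\rho(v,0)=vf(v)\quad\Longrightarrow\quad\rho(v,n)=v\,P^nf(v).
\end{equation}
Since the jumps are bounded, $P$ is bounded on every $\Hs_\gamma$, and $\langle Pf,g\rangle=\langle f,Pg\rangle$ for $f\in\Hs_\gamma$ and $g\in\Hs_{-\gamma}$. We now establish two further properties.
\begin{itemize}
\item[(v)] On $\Hs_0$, the point $-1$ is not in the spectrum of $P$, and $1$ is not an eigenvalue.
\item[(vi)] For small $\gamma>0$, the operator $1-P$ maps $\Hs_\gamma$ one-to-one onto $\{g\in\Hs_\gamma:\langle g,1\rangle=0\}$.
\end{itemize}

Suppose first that $Pf=\pm f$ with $f\in\Hs_0$. Then $\iint K|f(v)\mp f(z)|^2=0$. For $a>0$, the set $S=\{|f|>a\}$ therefore has finite measure and exchanges no flux with its complement. By (ii), $1_S=w*1_S$ almost everywhere on $(3\epsilon,\infty)$. The convolution is continuous, so $1_S$ is constant there, and the constant is zero. If $S$ had positive measure, (iv) would carry particles beyond its essential supremum. Hence $f=0$.

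Next, multiplication by $\sqrt z\,e^{\gamma z}$ maps $\Hs_\gamma$ onto $L^2(0,\infty)$. It turns the part $P_j$ of $P$ that corresponds to $K_j$ into the kernel $e^{\gamma(z-v)}K_j/\sqrt{vz}$. Let $C_\gamma$ be the operator on $L^2(0,\infty)$ with kernel $e^{\gamma(z-v)}w(v-z)$. We claim that $P_1-C_\gamma$ is compact. We use Schur's test, by which the squared norm of a positive kernel is at most the product of its largest row and column integrals. There are three regions.
\begin{itemize}
\item Where $\max(v,z)>R$, with $R$ large, the difference is $O(R^{-2})w(v-z)$ and has small norm.
\item Let $\omega(a)$ be the largest mass of $w$ in an interval of length $a$. In the region $z<\min(a,v)$ we have $\int K_1dv\le z$ and $\int K_1dz\le v\,\omega(a)$. Schur's test in $\Hs_0$ bounds this part of $P_1$ by a constant times $\omega(a)^{1/2}$, which tends to zero with $a$. The same bound holds for the mirror region and for $C_\gamma$.
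\item On $[a,R]^2$ both kernels are bounded by a constant times $w(v-z)$. The part where $w\le N$ is Hilbert-Schmidt, and the norm of the rest tends to zero as $N\to\infty$.
\end{itemize}
This proves the claim. The same estimates show that $1_{[0,3\epsilon]}C_\gamma$, and hence $P_2C_\gamma$, is compact. For $\lambda=\pm1$ it follows that
\begin{equation}
\lambda(\lambda-P)=(\lambda-P_2)(\lambda-C_\gamma)+\text{compact}.
\end{equation}
The first factor is invertible. Indeed, $P_2$ acts only on $[0,3\epsilon]$, where all the weights are equivalent, and its norm in $\Hs_0$ is at most $1-\tau/T$ by (iii).

The second factor is a Wiener-Hopf operator with an integrable kernel. By Krein's theorem \cite{Krein}, it is Fredholm if its symbol $\lambda-M(\gamma+ik)$ has no zero for real $k$, and its index is then, up to sign, the winding number of the symbol. Now $|M(ik)|<1$ for $k\neq0$, and $M\to0$ at infinity in every vertical strip. For $\lambda=-1$ and $\gamma=0$ the symbol has no zero. Thus $1+P$ is Fredholm, self-adjoint and injective, which proves (v).

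For small $\gamma>0$, the only zero of $1-M(\theta)$ in $|\mathrm{Re}\,\theta|\le\gamma$ is the double zero at $\theta=0$. Since $M$ is even, the argument principle gives winding number $\pm1$ on each edge of the strip. So $1-P$ has index $\pm1$ on $\Hs_\gamma$. It is injective, and therefore its range is closed and has codimension one. The range is annihilated by $\langle\cdot,1\rangle$, which proves (vi).

\section{Fermi acceleration in the exact FUM}
\subsection{Short-time statistics}
We first iterate the kernel $K_0/z$ on the whole real line. On locally bounded functions, define
\[
Cf(z)=\int w(x)f(z+x)\,dx,\qquad Bf(z)=\int xw(x)f(z+x)\,dx,\qquad Zf(z)=(z+i\nu)f(z).
\]
The shift $\nu>0$ makes $Z$ invertible and will be removed. We have $CZ-ZC=B$ and $BC=CB$, so that
\begin{equation}\label{comm}
ZC^j=C^jZ-jBC^{j-1}.
\end{equation}
At $\nu=0$, the kernel $K_0/z$ is that of $P_0=Z^{-1}(CZ-B/2)$.

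Let $a_j=4^{-j}\binom{2j}{j}$ be the Taylor coefficients of $(1-s)^{-1/2}$. They satisfy $\sum_{j=0}^na_ja_{n-j}=1$ and $(j+1)a_{j+1}=(j+\frac12)a_j$. Put
\[
G_n=\sum_{j=0}^na_ja_{n-j}\,C^jZ^{-1}C^{n-j}.
\]
Equation~(\ref{comm}) gives
\begin{align*}
(CZ-B/2)\,G_n&=C^{n+1}-B\sum_{j=0}^n(j+\tfrac12)\,a_ja_{n-j}\,C^jZ^{-1}C^{n-j},\\
Z\,G_{n+1}&=C^{n+1}-B\sum_{j=0}^n(j+1)\,a_{j+1}a_{n-j}\,C^jZ^{-1}C^{n-j}.
\end{align*}
The right-hand sides are equal, so $P_0G_n=G_{n+1}$. Since $G_0=Z^{-1}$, we obtain
\begin{equation}\label{power}
P_0^n=G_nZ .
\end{equation}

It remains to compare $P_0$ with the true dynamics. Call a step slow if both its endpoints are at most $3\epsilon$. Every other step has size at most $2\epsilon$ and has the same weight in both descriptions. Suppose that an $n$-step path from $z$ to $v$ contains slow steps, with $i$ steps before the first and $l$ steps after the last. Then $z\le(2i+3)\epsilon$, $v\le(2l+3)\epsilon$ and $i+l\le n-1$, so that $v+z\le(2n+4)\epsilon$. When this inequality fails, no path contains a slow step, and all paths stay above $\epsilon$. We may then let $\nu\to0$ in Eq.~(\ref{power}).

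\begin{result}\label{R1}
Let $w_j$ be the $j$-fold convolution of $w$, with $w_0$ the Dirac delta. For $n\ge1$ and $v+z>(2n+4)\epsilon$, the solution of the CKE of the exact FUM is
\begin{equation}\label{arcsine}
\rho(v,n|z)=\frac{v}{4^n}\sum_{j=0}^n\binom{2j}{j}\binom{2n-2j}{n-j}\int w_j(y-z)\,w_{n-j}(v-y)\,\frac{dy}{y}.
\end{equation}
If $z>(2n+2)\epsilon$, this is the entire PDF.
\end{result}

The derivation uses only (ii), so it needs neither the evenness of $X$ nor (A2). The function $w_j$ is the free propagator of the SWA. For the harmonic wall its Fourier transform is $J_0(2\epsilon k)^j$. With the values $z=10$ and $\epsilon=1/10$ of Ref.~\cite{KDC}, Eq.~(\ref{arcsine}) is the entire PDF for $n\le48$.

The formula has a simple interpretation. The operator $P_0=\frac12(C+Z^{-1}CZ)$ is the average of the SWA walk and its Doob transform, in which each jump is weighted by $v/z$. The two do not commute. Still, $n$ steps of their average are equivalent to $j$ steps of the first followed by $n-j$ steps of the second, where $j$ obeys the discrete arcsine law \cite{Feller}.

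\subsection{The asymptotics of the PDF of particle velocities}
We now include the low-velocity regime, by constructing the spectral resolution of $P$ near $\lambda=1$. We fix $\gamma$ as in (vi). Throughout, ``analytic'' means analytic in $\lambda$ in a small disc around $1$.

\subsubsection{Solutions for fast particles}
For $z>3\epsilon$, Eq.~(\ref{K0}) gives $z(\lambda-P)e^{\theta z}=[z(\lambda-M)-M'/2]e^{\theta z}$. Equivalently,
\begin{equation}\label{total}
\frac{z(\lambda-P)e^{\theta z}}{\sqrt{\lambda-M(\theta)}}=\frac{\partial}{\partial\theta}\left[\sqrt{\lambda-M(\theta)}\;e^{\theta z}\right].
\end{equation}
For $\lambda=M(\kappa)>1$ with $\kappa>0$, define
\begin{equation}\label{phichi}
\varphi_\lambda(z)=\frac1\pi\int_{-\kappa}^{\kappa}\frac{e^{\theta z}\,d\theta}{\sqrt{\lambda-M(\theta)}},\qquad
\chi_\lambda(z)=\int_\kappa^\infty\frac{e^{-\theta z}\,d\theta}{\sqrt{M(\theta)-\lambda}} .
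\end{equation}
The second integral converges for all $z\ge0$, because $M$ grows exponentially. By Eq.~(\ref{total}), both functions solve $Pf=\lambda f$ exactly for $z>3\epsilon$. The boundary term at infinity vanishes because $M(\theta)\le e^{2\epsilon|\theta|}$.

We next show that
\begin{equation}\label{logstructure}
\chi_\lambda=\eta_\lambda-\tfrac12L\,\varphi_\lambda,\qquad L=\ln(\lambda-1),
\end{equation}
where $\varphi_\lambda$ and $\eta_\lambda$ are analytic with values in $\Hs_{-\gamma}$. Write $\lambda=1+\mu^2$ and $M(\theta)=1+\xi^2$. Near zero the latter relation defines an odd analytic function $\theta=\Theta(\xi)$, with $\Theta'(0)=\sqrt2/\sigma$. Choose $\zeta_0>0$ so small that $\Theta$ is analytic and $|\Theta|\le\gamma/2$ for $|\xi|\le2\zeta_0$. On this disc $h(\xi)=e^{-z\Theta(\xi)}\Theta'(\xi)$ is an analytic function of $\xi$ with values in $\Hs_{-\gamma}$.

Substitute $\xi=(\zeta+\mu^2/\zeta)/2$, so that $d\xi/\sqrt{\xi^2-\mu^2}=d\zeta/\zeta$. The symmetry $\zeta\to\mu^2/\zeta$ gives the Laurent series
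\[
h=h_0+\sum_{m\ge1}h_m\left(\zeta^m+\mu^{2m}\zeta^{-m}\right).
\]
Cauchy's formula on $|\zeta|=2\zeta_0$ shows that $h_m$ is analytic in $\mu^2$ and is $O((2\zeta_0)^{-m})$. On the circle $|\zeta|=\mu$ it gives $h_0=\pi^{-1}\int_0^\pi h(\mu\cos\alpha)\,d\alpha=\varphi_\lambda$. The part of $\chi_\lambda$ with $\mu<\zeta<\zeta_0$ is
\[
\int_\mu^{\zeta_0}h\,\frac{d\zeta}{\zeta}=\varphi_\lambda\ln\frac{\zeta_0}{\mu}+\sum_{m\ge1}\frac{h_m}{m}\left(\zeta_0^m-\mu^{2m}\zeta_0^{-m}\right).
\]
The remaining part stays away from the branch point and is analytic in $\mu^2$. This proves Eq.~(\ref{logstructure}). Expanding $h_0$ also gives
\begin{equation}\label{phiexp}
\varphi_\lambda(z)=\frac{\sqrt2}{\sigma}\left[1+(\lambda-1)\left(\frac{z^2}{2\sigma^2}+\text{const}\right)+O\big((\lambda-1)^2\big)\right].
\end{equation}

For $\lambda$ slightly below $1$, let $k$ be the smallest positive root of $M(ik)=\lambda$, and put
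\begin{align}
\Jf_\lambda(z)&=\frac2\pi\int_0^k\frac{\cos(sz)\,ds}{\sqrt{M(is)-\lambda}},\label{Jdef}\\
\Yf_\lambda(z)&=\frac2\pi\int_0^k\frac{\sin(sz)\,ds}{\sqrt{M(is)-\lambda}}-\frac2\pi\int_0^\infty\frac{e^{-\theta z}\,d\theta}{\sqrt{M(\theta)-\lambda}} .\label{Ydef}
\end{align}
Continue Eq.~(\ref{phichi}) through the upper half-plane to $\kappa=ik$, and let the contour for $\chi$ pass through $\theta=0$. This gives $\varphi_\lambda=\Jf_\lambda$ and $\chi_{\lambda+i0}=-\frac\pi2(\Yf_\lambda+i\Jf_\lambda)$. Hence
\begin{equation}\label{etaJY}
\eta_\lambda=-\tfrac\pi2\,\Yf_\lambda+\tfrac12\ln(1-\lambda)\,\Jf_\lambda\qquad(\lambda<1).
\end{equation}

\subsubsection{Matching to the low-velocity regime}
The residuals $r_\lambda=(\lambda-P)\varphi_\lambda$ and $e_\lambda=(\lambda-P)\eta_\lambda$ vanish for $z>3\epsilon$. They are therefore analytic with values in $\Hs_\gamma$. Also $r_1=0$, because $\varphi_1$ is constant.

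For $f,g\in\Hs_{-\gamma}$ whose images under $\lambda-P$ lie in $\Hs_\gamma$, define the Wronskian
\[
[f,g]=\langle(\lambda-P)f,g\rangle-\langle f,(\lambda-P)g\rangle .
\]
It is antisymmetric, and it vanishes if either argument is in $\Hs_\gamma$. By (i) and (ii), for locally square-integrable functions and $R>3\epsilon$,
\begin{equation}\label{flux}
\int_0^R(f\,Pg-g\,Pf)\,z\,dz=\iint_{z<R<v}K_0(v,z)\,\big(f(z)g(v)-f(v)g(z)\big)\,dz\,dv ,
\end{equation}
and $[f,g]$ is the limit of this expression as $R\to\infty$. For $\lambda>1$ and $z\to\infty$, the endpoint $\theta=\kappa$ dominates both integrals in Eq.~(\ref{phichi}), giving
\[
\varphi_\lambda\sim\frac{e^{\kappa z}}{\sqrt{\pi M'(\kappa)z}},\qquad \chi_\lambda\sim\frac{\sqrt\pi\,e^{-\kappa z}}{\sqrt{M'(\kappa)z}} .
\]
Therefore
\begin{equation}\label{wronskian}
[\eta_\lambda,\varphi_\lambda]=[\chi_\lambda,\varphi_\lambda]=\frac1{M'(\kappa)}\int_0^\infty2x\sinh(\kappa x)\,w(x)\,dx=1 .
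\end{equation}
By analyticity, $[\eta_\lambda,\varphi_\lambda]=1$ throughout the disc. At $\lambda=1$ this says that $\langle e_1,1\rangle\ne0$.

It follows from (vi) that, at $\lambda=1$, the equation
\begin{equation}\label{bordered}
(\lambda-P)f+c\,e_\lambda=g
\end{equation}
has a unique solution $(f,c)\in\Hs_\gamma\times\mathbb C$ for every $g\in\Hs_\gamma$. Invertibility persists for $\lambda$ near $1$, and the inverse is analytic. (This bordering device is known as a Grushin problem \cite{SZ}.) We write $f=R_\lambda g$. We denote by $\beta(\lambda)$ the value of $c$ for $g=r_\lambda$, and set
\begin{equation}\label{Psi}
\Psi_\lambda=\varphi_\lambda-\beta(\lambda)\,\eta_\lambda-R_\lambda r_\lambda .
\end{equation}
Then $P\Psi_\lambda=\lambda\Psi_\lambda$ on the whole half-line. Both $\beta$ and $\Psi_\lambda$ are analytic, and they are real for real $\lambda$. Moreover, $\beta(1)=0$ and $\Psi_1=\sqrt2/\sigma$.

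By Eq.~(\ref{wronskian}), $\langle e_\lambda,\Psi_\lambda\rangle=[\eta_\lambda,\Psi_\lambda]=1$. Pairing Eq.~(\ref{bordered}) with $\Psi_\lambda$ thus gives
\begin{equation}\label{cg}
c=\langle g,\Psi_\lambda\rangle,\qquad\text{and in particular}\qquad\beta(\lambda)=\langle r_\lambda,\Psi_\lambda\rangle .
\end{equation}

The slope of $\beta$ can be found without knowing the TPF of slow particles. Let $H=Pz^2-z^2-2\sigma^2$, which vanishes for $z>3\epsilon$ by (ii). Equation~(\ref{flux}) with $f=1$ and $g=z^2$ gives
\[
\int_0^R(Pz^2-z^2)\,z\,dz=\int_0^\infty\left(2x^2R^2+\frac{x^4}{6}\right)w(x)\,dx=\sigma^2R^2+\frac{m_4}{12},
\]
so $\langle H,1\rangle=m_4/12$. By Eq.~(\ref{phiexp}), $\partial_\lambda r_\lambda=-H/(\sqrt2\,\sigma^3)$ at $\lambda=1$. Equation~(\ref{cg}) then yields $\beta'(1)=-m_4/(12\sigma^4)$.

\subsubsection{The spectral solution}
For real $\lambda>1$, Eqs.~(\ref{logstructure}) and (\ref{Psi}) show that
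\[
\left(1-\tfrac12\beta L\right)\eta_\lambda-\tfrac12L\,\Psi_\lambda=\chi_\lambda+\tfrac12L\,R_\lambda r_\lambda .
\]
The right-hand side belongs to $\Hs_0$, and $\lambda-P$ maps the left-hand side to $(1-\frac12\beta L)e_\lambda$. Together with Eqs.~(\ref{bordered}) and (\ref{cg}), this gives, for $g\in\Hs_\gamma$,
\begin{equation}\label{resolvent}
(\lambda-P)^{-1}g=R_\lambda g+\langle g,\Psi_\lambda\rangle\,\eta_\lambda-\frac{L}{2-\beta L}\,\langle g,\Psi_\lambda\rangle\,\Psi_\lambda .
\end{equation}
Since $\beta L\to0$ as $\lambda\to1$, the denominator has no zero in a small disc cut along $\lambda\le1$. By analytic continuation, Eq.~(\ref{resolvent}) holds in $\Hs_{-\gamma}$ throughout this cut disc.

Choose $q<1$ so that $[q,1]$ lies in the disc and, using (v), the spectrum of $P$ lies in $[-q,1]$. Only the last term of Eq.~(\ref{resolvent}) jumps across the cut. On the upper side $L=\ln(1-\lambda)+i\pi$, and $\mathrm{Im}[L/(2-\beta L)]=2\pi/|2-\beta L|^2$. By Stone's formula, the spectral measure of $P$ on $(q,1)$ has, between $f,g\in\Hs_\gamma$, the density
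\begin{equation}\label{density}
\tfrac12\langle f,\Phi_\lambda\rangle\langle g,\Phi_\lambda\rangle,\qquad
\Phi_\lambda=\frac{\Psi_\lambda}{\sqrt{\left[1-\frac12\beta\ln(1-\lambda)\right]^2+\frac14\pi^2\beta^2}} .
\end{equation}
There is no atom at $1$, by (v). The rest of the spectrum contributes to $P^n$ an operator of norm at most $q^n$. Using Eqs.~(\ref{evol}), (\ref{etaJY}) and (\ref{Psi}), we arrive at the following solution.

\begin{result}\label{R2}
Under (A1) and (A2) there are constants $q<1$ and $\gamma>0$, depending only on the wall, with the following property. For every initial PDF with bounded support and $\int\rho(v,0)^2dv/v<\infty$, and for every $n\ge0$,
\begin{equation}\label{spectral}
\rho(v,n)=\frac v2\int_q^1\lambda^n\,\Phi_\lambda(v)\left[\int\Phi_\lambda(z)\rho(z,0)\,dz\right]d\lambda+E_n(v),
\end{equation}
where
\[
\int_0^\infty E_n(v)^2\,\frac{dv}{v}\le q^{2n}\int_0^\infty\rho(v,0)^2\,\frac{dv}{v}.
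\]
In terms of the functions (\ref{Jdef}) and (\ref{Ydef}),
\begin{equation}\label{phase}
\Phi_\lambda=\cos\delta\;\Jf_\lambda+\sin\delta\;\Yf_\lambda+b_\lambda,\qquad
\tan\delta=\frac{\pi\beta(\lambda)}{2-\beta(\lambda)\ln(1-\lambda)},
\end{equation}
with $|\delta|<\pi/2$ and $\|b_\lambda\|_\gamma=O(1-\lambda)$. The function $\beta$ is analytic at $\lambda=1$, and
\begin{equation}\label{beta}
\beta(\lambda)=\frac{m_4}{12\sigma^4}\,(1-\lambda)+O\big((1-\lambda)^2\big).
\end{equation}
\end{result}

For the harmonic wall the estimate is also pointwise, with a sharp initial speed. For $z>5\epsilon$ put $f_z(v)=\rho(v,2|z)/v$. By (ii), $\rho(v,2|z)\le2w_2(v-z)$, and this vanishes for $v<z/5$. The function $w_2$ is square integrable, because $J_0(k)^2=O(1/k)$. Hence $\|f_z\|_0=O(z^{-1/2})$. Furthermore, $\langle f_z,g\rangle=P^2g(z)$ for any $g$. It follows that $\langle f_z,\Phi_\lambda\rangle=\lambda^2\Phi_\lambda(z)$ and $\rho(v,n|z)=v\langle f_v,P^{n-4}f_z\rangle$. Thus, uniformly for $v,z>5\epsilon$ and $n\ge4$,
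\begin{equation}\label{pointwise}
\rho(v,n|z)=\frac v2\int_q^1\lambda^n\,\Phi_\lambda(v)\,\Phi_\lambda(z)\,d\lambda+O\!\left(q^n\sqrt{v/z}\right).
\end{equation}
In the same range $b_\lambda=\lambda^{-2}P^2b_\lambda$, which gives $|b_\lambda(z)|=O\big((1-\lambda)e^{-\gamma z}\big)$.

\subsubsection{Remarks}
Equations~(\ref{arcsine}) and (\ref{pointwise}) together cover all times. The first is exact for $n<(v+z)/(2\epsilon)-2$. For every larger $n$, the error of the second is $O(e^{-c(n+v+z)})$ for some $c>0$.

The Fokker-Planck description is recovered formally as follows. If $M(\theta)$ is replaced by $1+\sigma^2\theta^2/2$, then $\Jf_\lambda$ and $\Yf_\lambda$ become $\sqrt2/\sigma$ times the Bessel functions $J_0(kz)$ and $Y_0(kz)$. If we also drop $\delta$ and $b_\lambda$, and replace $\lambda^n$ by $e^{-n\sigma^2k^2/2}$ for all $k>0$, then Eq.~(\ref{pointwise}) becomes the Hankel-transform solution of the FPE. Its long-time form is the Rayleigh law $(v/\sigma^2n)\exp(-v^2/2\sigma^2n)$ of Ref.~\cite{Karlis06}. In the true solution the phase shift never vanishes identically, since $m_4>0$. For the harmonic wall, $\delta\sim\pi(1-\lambda)/16$.

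\subsection{Long transients}
The logarithm in Eq.~(\ref{phase}) produces slowly decaying corrections. Let $\rho(v,0)=vf(v)$ be as in Result~\ref{R2}, and let $g$ be a bounded function with bounded support. Then $\int g\,\rho(v,n)\,dv=\langle g,P^nf\rangle$ and $\langle f,1\rangle=1$.

Put $x=1-\lambda$. Since $\beta/x$ is analytic, the density (\ref{density}) is an analytic function of the two variables $x$ and $x\ln x$ near the origin. It is therefore a convergent series $\sum_m\sum_{j\le m}d_{mj}\,x^m\ln^jx$. The terms with $j=m$ are obtained by setting the first variable to zero:
\[
\sum_{m\ge0}d_{mm}(x\ln x)^m=\frac{\langle g,1\rangle}{\sigma^2}\left(1-\frac{m_4}{24\sigma^4}\,x\ln x\right)^{-2}.
\]
Truncate the series at $m=N$. The remainder is $O(|x\ln x|^{N+1})$, and it contributes $O(n^{-N-2}\ln^{N+1}n)$ to $\langle g,P^nf\rangle$. Up to $O(q^n)$, each retained term gives the integral
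\[
\int_0^1(1-x)^nx^m\ln^jx\,dx=\frac{\partial^j}{\partial s^j}\,\frac{\Gamma(s)\,n!}{\Gamma(n+1+s)}\bigg|_{s=m+1}.
\]
Stirling's series is locally uniform in complex $s$, so it may be differentiated. It expands this integral in the powers $n^{-m-1},n^{-m-2},\dots$, multiplied by polynomials in $\ln n$ of degree at most $j$. The leading term is $m!\,(-\ln n)^j/n^{m+1}$. Collecting terms, we obtain the complete expansion.

\begin{result}\label{R3}
For initial data as in Result~\ref{R2}, every bounded $g$ with bounded support, and every $N\ge0$,
\begin{equation}\label{expansion}
\int g(v)\,\rho(v,n)\,dv=\sum_{m=0}^N\frac{Q_m(\ln n)}{n^{m+1}}+O\!\left(\frac{\ln^{N+1}n}{n^{N+2}}\right).
\end{equation}
Here $Q_m$ is a polynomial of degree at most $m$, and the coefficient of $\ln^mn$ in $Q_m(\ln n)$ is
\begin{equation}\label{leading}
(m+1)!\left(-\frac{m_4}{24\sigma^4}\right)^{m}\frac1{\sigma^2}\int_0^\infty g(v)\,v\,dv .
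\end{equation}
\end{result}

At every order, the leading logarithm is independent of the initial PDF and of the details of the successive collisions. For the harmonic wall the factor in parentheses is $-1/16$.

The mean energy gain is a special case. The increase of the mean of $v^2$ in step $n+1$ is exactly $2\sigma^2+\int H(v)\rho(v,n)\,dv$. The constant $2\sigma^2$ is the doubled gain found in Ref.~\cite{Karlis06}. Its corrections to all orders are given by Eqs.~(\ref{expansion}) and (\ref{leading}) with $g=H$, for which $\int g\,v\,dv=m_4/12$.

\section{Summary and conclusions}
The CKE of the exact phase-randomized FUM can be solved analytically, although its TPF is not a difference kernel. The reason is that the flux of fast particles, Eq.~(\ref{K0}), is a difference kernel multiplied by a linear function of the speeds. This structure gives both the closed formula (\ref{arcsine}) for the transient and the explicit eigenfunctions (\ref{Jdef}) and (\ref{Ydef}). Up to terms that are exponentially small in time or in speed, all the collision sequences of slow particles affect the PDF through one analytic function $\beta$. The long-time expansion then follows to all orders.

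Some limitations remain. The constants $q$ and $\gamma$ have not been evaluated. The term $b_\lambda$ and the higher Taylor coefficients of $\beta$ are determined by the linear equation (\ref{bordered}), but computing them requires the TPF in the low-velocity regime. The error in Result~\ref{R2} is absolute, so that result need not give relative accuracy in the far tail. Finally, the treatment is one-dimensional and assumes uniformly random phases. We do not know whether a similar closed form exists for higher-dimensional billiards.

\end{document}
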